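\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}

\title{Types, Definability, and the Limits of Homogeneity in the Canonical Left Distributive Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

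\begin{document}
\maketitle

\begin{abstract}
Cramer, Ho, Miller Edwards, and Trang extended the monogenerated free left distributive algebra $\Acal$ to an algebra $\Ccal_1$. From the large cardinal axiom I1 they proved that $\Ccal_1$ is homogeneous and universal and that application in $\Ccal_1$ is elementary.

We prove a stronger theorem in ZFC. Every nonempty finite subset of $\Ccal_1$ lies in a least monogenerated subalgebra, which is its definable closure. One definable operation therefore makes $\Ccal_1$ a Fra\"iss\'e limit. We give a computable classification of the types realized in $\Ccal_1$ and show that the definable relations are exactly the invariant arithmetical ones. The extra operation is necessary: among the countable algebras that embed locally into $\Acal$, none is ultrahomogeneous and none is universal.

We also show from I3 that no countable algebra embeds every two-generated algebra of rank-to-rank embeddings. For countable algebras, this answers the question that motivated $\Ccal_1$.
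\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{left distributive algebra} (LDA) is a set with a binary operation satisfying $a(bc)=(ab)(ac)$. The free LDA $\Acal$ on one generator $x$ was first understood through set theory. Laver \cite{Laver92} proved that a rank-to-rank elementary embedding generates a copy of $\Acal$ under application, and used this to order $\Acal$ and solve its word problem. Dehornoy \cite{Deh94} removed the large cardinal from these algebraic conclusions, and Larue \cite{Larue} shortened the argument by using free groups. Brooke-Taylor, Cramer, and Miller Edwards \cite{BCM} recently constructed a free algebra of embeddings on two generators.

Cramer, Ho, Miller Edwards, and Trang \cite{CHMT} ask whether one simply definable algebra contains a copy of every countable algebra of rank-to-rank embeddings. As a step in this direction they introduce $\Ccal_1$, the direct limit of $\Acal\to\Acal\to\cdots$ under $x\mapsto xx$. Their main theorem about it, \cite[Theorem (B)]{CHMT}, assumes I1 and has four parts. Application by each element of $\Ccal_1$ is elementary. Finite tuples of the same type are conjugate under $\Aut(\Ccal_1)$. Every direct limit of a sequence of copies of $\Acal$ embeds into $\Ccal_1$. Finally, so does the algebra generated by any countable, rigid, square-confluent, square-full set of embeddings.

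This theorem does not say when two tuples have the same type; \cite{CHMT} gives a criterion only for rigid, square-full sets. The strongest form one could hope for is that of a Fra\"iss\'e limit. Say that a structure is \emph{ultrahomogeneous} if every isomorphism between finitely generated substructures extends to an automorphism, and that $B$ \emph{embeds locally} into $C$ if every finitely generated substructure of $B$ embeds into $C$. Is $\Ccal_1$ ultrahomogeneous, and does it embed every countable algebra that embeds locally into it?

We settle both questions. The answers are positive once a single definable operation is added to the language. Call a tuple from $\Acal$ \emph{reduced} if its entries have no common left divisor in $\Acal$.

\begin{theorem*}[A]
\textup{(ZFC)} Every nonempty finite subset of $\Ccal_1$ is contained in a least monogenerated subalgebra, which is both its definable and its algebraic closure. Let $a\wedge b$ be the generator of this subalgebra for the set $\{a,b\}$.
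\begin{enumerate}
\item The operation $\wedge$ is definable. The structure $(\Ccal_1,\cdot,\wedge)$ is ultrahomogeneous and embeds every countable structure that embeds locally into it. Every endomorphism of $(\Ccal_1,\cdot)$ is elementary.
\item For $n\ge1$, each orbit of $\Aut(\Ccal_1)$ on $\Ccal_1^n$ contains exactly one reduced tuple, which can be computed from any member of the orbit.
\item A relation on $\Ccal_1$ is definable without parameters if and only if it is arithmetical and invariant under $\Aut(\Ccal_1)$.
\end{enumerate}
\end{theorem*}

In the language of LDAs alone both answers are negative, and no other choice of algebra repairs this.

\begin{theorem*}[B]
\textup{(ZFC)} Let $\mathcal K$ be the class of nonempty countable LDAs that embed locally into $\Acal$. No member of $\mathcal K$ is ultrahomogeneous, and no member of $\mathcal K$ embeds all the others.
\end{theorem*}

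Our third result concerns algebras of embeddings. It answers the question of \cite{CHMT} negatively for all countable algebras, however they are defined.

\begin{theorem*}[C]
Assume I3. There are continuum many pairwise nonisomorphic algebras generated by rigid pairs of rank-to-rank embeddings, and no countable algebra embeds all of them. The embedding theorem of \cite{CHMT} holds without I1, but it becomes false if either ``rigid'' or ``square-full'' is omitted.
\end{theorem*}

Theorem (A) combines Proposition \ref{prop:homog} with Theorems \ref{thm:hull}, \ref{thm:dcl}, \ref{thm:types}, and \ref{thm:definable}. Theorem (B) is Theorem \ref{thm:limits}. Theorem (C) consists of Proposition \ref{prop:positive} and Theorems \ref{thm:confluent} and \ref{thm:continuum}.

Removing I1 from the results of \cite{CHMT} on $\Ccal_1$ is only a short first step. The main work rests on Laver's division form theorem \cite{Laver93}. The closest earlier uses of that theorem are the study of pullbacks in \cite[Section 3]{CHMT} and the proof by Laver and Miller \cite{LM11} of Moody's conjecture, which says that distinct reduced pairs have distinct products.

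The paper is arranged as follows. Section \ref{sec:background} collects background, and Section \ref{sec:zfc} removes the large cardinal. Section \ref{sec:hulls} constructs $\wedge$ and classifies types, and Section \ref{sec:definable} determines the definable relations. Theorems (B) and (C) are proved in Sections \ref{sec:limits} and \ref{sec:embeddings}. Section \ref{sec:questions} lists what remains open.

\section{Background}\label{sec:background}

Products associate to the left, so $abc=(ab)c$. The \emph{right powers} of $a$ are $a^{(0)}=a$ and $a^{(n+1)}=a^{(n)}a^{(n)}$. They satisfy $a^{(i)}a^{(n)}=a^{(n+1)}$ for $i\le n$. We call $a$ an \emph{$n$-root} of $a^{(n)}$, and a \emph{square root} if $n=1$. We write $\langle S\rangle$ for the subalgebra generated by $S$ and $\Acal_a$ for $\langle a\rangle$. For model theory, see \cite{Hodges}.

\subsection{Large Cardinals}

Large cardinals appear only in Section \ref{sec:embeddings}. For a limit ordinal $\lambda$, let $\Ecal_\lambda$ be the set of nontrivial elementary embeddings $V_\lambda\to V_\lambda$. Axiom I3 says that some $\Ecal_\lambda$ is nonempty. Axiom I1 asserts a nontrivial elementary embedding $V_{\lambda+1}\to V_{\lambda+1}$.

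Application is defined by $jk=\bigcup_{\alpha<\lambda}j(k\cap V_\alpha)$. It is left cancellative, and $\crit jk=j(\crit k)$. Together with composition it satisfies the laws
\begin{equation}\tag{$\Sigma$}
\begin{gathered}
p\circ(q\circ s)=(p\circ q)\circ s,\qquad (p\circ q)s=p(qs),\\
p(q\circ s)=pq\circ ps,\qquad p\circ q=pq\circ p,
\end{gathered}
\end{equation}
which imply left distributivity. Each $\Acal_j$ is free \cite{Laver92}. The \emph{critical sequence} $\kappa_n=\crit j^{(n)}$ is cofinal in $\lambda$. The embedding $j^{(m)}$ fixes $\kappa_n$ for $n<m$ and sends it to $\kappa_{n+1}$ for $n\ge m$; see \cite[Section 3]{BCM}.

Following \cite{CHMT}, a set $S\subseteq\Ecal_\lambda$ is \emph{rigid} if it is linearly ordered by the relation ``$k$ is in the range of application by $\ell$.'' It is \emph{square-confluent} if any two members have a common right power in $S$. It is \emph{square-full} if each $k\in S$ either has $kk\in S$ or is a right power of every member of $S$.

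\subsection{Free Left Distributive Algebras}

Let $\Pcal$ be the free algebra on $x$ for the laws $\Sigma$. Write $p<_Lq$ if
\[
q=pq_1\cdots q_{n-1}*q_n
\]
for some $n\ge1$ and $q_i\in\Pcal$, where $*$ is $\cdot$ or $\circ$. Put $q_0=p$. The representation is \emph{$p$-normal} if $q_i\le_Lq_0q_1\cdots q_{i-2}$ for $2\le i\le n$, with strict inequality when $i=n$ and $*$ is $\circ$.

We use two theorems of Laver, which hold in ZFC by \cite{Deh94}. See \cite[Theorem 1, Lemmas 2 and 4, and the main theorem]{Laver93}, and also \cite{LM13}.

\begin{theorem}[Laver, Dehornoy]\label{thm:order}
The algebra $\Acal$ is a subalgebra of $(\Pcal,\cdot)$. The relation $<_L$ is a strict linear order of $\Pcal$. For $a,b\in\Acal$, we have $a<_Lb$ if and only if $b=ac_1\cdots c_n$ for some $n\ge1$ and $c_i\in\Acal$. Application in $\Pcal$ is left cancellative, and equality and $<_L$ are decidable.
\end{theorem}

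\begin{theorem}[Division Form Theorem, Laver]\label{thm:division}
If $p<_Lq$ in $\Pcal$, then $q$ has exactly one $p$-normal representation. Call its entries $q_1,\dots,q_n$ the \emph{$p$-components} of $q$. For fixed $p$, there is no infinite sequence in which each term is a $p$-component of the one before.
\end{theorem}

Endomorphisms of $\Acal$ preserve $<_L$ and so are injective. Thus every element of $\Acal$ generates a copy of $\Acal$.

\subsection{The Canonical Extension and Its Compositions}

We write $\Ccal_1$ as the union of the chain $\Acal_{e_0}\subseteq\Acal_{e_{-1}}\subseteq\cdots$, where $e_ne_n=e_{n+1}$ for $n\in\mathbb Z$. We identify $\Acal$ with $\Acal_{e_0}$ and $x$ with $e_0$. By Theorem \ref{thm:order}, terms in the $e_n$ give a computable presentation of $\Ccal_1$. The words ``computable'' and ``arithmetical'' refer to this presentation.

The rules $r(e_n)=n$ and $r(ab)=r(b)+1$ respect left distributivity and define the \emph{depth} $r:\Ccal_1\to\mathbb Z$. For each $h\in\Ccal_1$ the algebra $\Acal_h$ is free. The element $h$ is its only element of least depth, and hence its only generator.

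Let $\Mcal$ be the monoid of endomorphisms of $\Ccal_1$ generated under $\circ$ by the maps $b\mapsto ab$, and let $1$ be its identity. Let $\Mcal_h$ be the submonoid obtained by using only $a\in\Acal_h$. A \emph{move} replaces two adjacent entries $a,b$ of a sequence by $ab,a$, or conversely. It does not change the composition of the corresponding maps. The next lemma is a form of the usual description of $\Pcal$ by sequences \cite{Laver92,Deh00}.

\begin{lemma}\label{lem:moves}
If $a_1(a_2(\cdots(a_mh)))=b_1(b_2(\cdots(b_nh)))$ with all $a_i,b_i\in\Acal_h$, then $(a_1,\dots,a_m)$ and $(b_1,\dots,b_n)$ are connected by moves within $\Acal_h$. Hence $p\mapsto p(h)$ is a bijection $\Mcal_h\to\Acal_h$.
\end{lemma}

\begin{proof}
Every term is uniquely of the form $t_1(t_2(\cdots(t_mx)))$ with $m\ge0$. A single use of the left distributive law either takes place inside some $t_i$ or performs a move on $(t_1,\dots,t_m)$.
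\end{proof}

Any two factorizations of $p\in\Mcal$ lie in one $\Acal_h$, so they are connected by moves. Their common length is the \emph{degree} $\deg p$, and their entries are the \emph{factors} of $p$. We identify $\Ccal_1$ with the set of elements of degree one. Extend application to $\Mcal$ by
\[
p(a_1\circ\cdots\circ a_n)=p(a_1)\circ\cdots\circ p(a_n),\qquad p1=1 .
\]
This is well defined because endomorphisms preserve moves, and the laws $\Sigma$ hold. The members of $\Mcal$ are injective, so $\circ$ is left cancellative. We write $p^n$ for the $n$-fold composition of $p$. For $b\in\Ccal_1$ we say that $p$ \emph{divides} $b$, written $p\mid b$, if $b\in\rng p$. Application binds more tightly than all other operations.

By $\Sigma$, every element of $\Pcal$ is a composition of elements of $\Acal$. Lemma \ref{lem:moves} therefore shows that $x\mapsto h$ induces an isomorphism $\Pcal\cong\Mcal_h\setminus\{1\}$. Inclusions between these copies of $\Pcal$ preserve $<_L$ and normality. So Theorem \ref{thm:division} holds in $\Mcal\setminus\{1\}$, and by uniqueness,
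\begin{equation}\label{eq:absolute}
\text{if $p<_Lq$ are in $\Mcal_h$, then so are all $p$-components of $q$.}
\end{equation}

\begin{lemma}\label{lem:closed}
Let $p\in\Mcal_h$ have degree $d$.
\begin{enumerate}[(a)]
\item If $b\in\Ccal_1$ and $pb\in\Acal_h$, then $b\in\Acal_h$. Thus $\rng p\cap\Acal_h=\Acal_{ph}$.
\item Every factor of $p$ lies in $\Acal_h$.
\item For all large $n$, we have $ph^{(n)}=h^{(n+d)}$ and $p\circ h^n=h^{n+d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\neq1$ the representation $pb$ is $p$-normal, so (a) follows from \eqref{eq:absolute}. By (a), a move in either direction keeps a sequence inside $\Acal_h$. This gives (b).

Part (c) is the standard absorption property \cite{Deh00}. It suffices to prove the first equation for $p\in\Acal_h$. It holds for $h$. If it holds for $a$ and $b$, then for large $n$,
\[
(ab)h^{(n+1)}=(ab)(ah^{(n)})=a(bh^{(n)})=h^{(n+2)}.
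\]
The second equation follows from the first by Lemma \ref{lem:moves}.
\end{proof}

\section{Solving Equations in the Algebra}\label{sec:zfc}

The proofs in \cite{CHMT} use I1 to produce square roots of embeddings. In this section we replace those roots by one identity.

\begin{lemma}\label{lem:solve}
For all terms $t(x)$ and $u(x)$ there are a term $v(x)$ and $m<\omega$ such that $t(v(x))=u(x^{(m)})$ holds in every LDA.
\end{lemma}

\begin{proof}
In $\Acal$, write $t(x)=px$ and $u(x)=qx$ with $p,q\in\Mcal_x$. By Lemma \ref{lem:closed}(c), $qp\circ x^n=x^m$ for some $n$ and $m$. Put $s=(qp)x^n$, so that $s\circ qp=x^m$. Then
\[
s\circ q\circ p=s\circ qp\circ q=x^m\circ q .
\]
Evaluating at $x$ gives $t((s\circ q)x)=u(x^{(m)})$. Let $v$ represent $(s\circ q)x$.
\end{proof}

\begin{prop}\label{prop:homog}
Let $D$ be the union of an increasing sequence of copies of $\Acal$, and let $d\in D$ and $y\in\Ccal_1$.
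\begin{enumerate}[(a)]
\item Some embedding $D\to\Ccal_1$ sends $d$ to $y$.
\item If $D=\Ccal_1$, or if every element of $D$ has a square root in $D$, this embedding can be chosen to be an isomorphism.
\item Every endomorphism of $\Ccal_1$ is elementary.
\end{enumerate}
\end{prop}

\begin{proof}
Each element of $\Ccal_1$ has the form $u(e_n)$, and $e_n$ has $m$-roots for all $m$. By Lemma \ref{lem:solve}, every term $t$ therefore defines a surjection $\Ccal_1\to\Ccal_1$. Under either hypothesis of (b), the same holds for $D$.

Start with the isomorphism $\Acal_d\to\Acal_y$. Given $b\in D$, choose $d'$ with $b,d\in\Acal_{d'}$, and write $d=t(d')$. Choose $y'$ with $t(y')=y$. The isomorphism $\Acal_{d'}\to\Acal_{y'}$ extends the previous one. Iterating proves (a), and going back and forth proves (b).

An endomorphism $f$ agrees on $\Acal_h$ with any automorphism sending $h$ to $f(h)$. Every finite tuple lies in some $\Acal_h$, so (c) follows from (b).
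\end{proof}

Parts (b) and (c) of the next corollary appear in \cite{CHMT}, the latter under I1. The criterion in (b) is also known for braids \cite{DehShelf}.

\begin{corollary}\label{cor:roots}
Let $a,b\in\Ccal_1$ and $p,q\in\Mcal$.
\begin{enumerate}[(a)]
\item $pq\mid pb$ if and only if $q\mid b$.
\item $a\mid b$ if and only if $ab=aab$.
\item For each finite $F\subseteq\Ccal_1$, some square root of $a$ divides every member of $F$.
\end{enumerate}
\end{corollary}

\begin{proof}
The statement $q\mid b$ is first order in $b$ and a factorization of $q$, and $p$ is elementary. This gives (a). If $b=ac$, then $ab=aa(ac)=aab$. Conversely, $ab=aab$ implies $aa\mid ab$, and (a) applies. Finally, $a$ is a square root of $aa$ that divides $ac$ for all $c\in F$. Elementarity of application by $a$ gives (c).
\end{proof}

\section{Hulls and the Classification of Types}\label{sec:hulls}

The main result of this section is a Euclidean algorithm for $\Ccal_1$. The order $<_L$ is not well-founded, so we use depth to make the algorithm stop.

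\begin{theorem}\label{thm:hull}
Let $F$ be a nonempty subset of some $\Acal_g\subseteq\Ccal_1$. Among the monogenerated subalgebras of $\Ccal_1$ containing $F$ there is a least one. If $F$ is finite, its generator can be computed from $F$.
\end{theorem}

\begin{proof}
Let $B$ be the least superset of $F$ closed under the following rule: if $c\in B$, if $q$ is a composition of members of $B$, and if $c<_Lq$, then all factors of all $c$-components of $q$ belong to $B$. By \eqref{eq:absolute} and Lemma \ref{lem:closed}(b), each $\Acal_y$ is closed under this rule. Hence $F\subseteq\Acal_y$ implies $B\subseteq\Acal_y$. In particular $B\subseteq\Acal_g$, so there is $c\in B$ of least depth. It suffices to show that $B\subseteq\Acal_c$.

We first show that $c$ is the $<_L$-least member of $B$. Suppose that $b\in B$ and $b<_Lc$. Write the $b$-normal representation of $c$ as $s*q_n$, where $s=bq_1\cdots q_{n-1}$. Since $\deg c=1$, the operation $*$ is application and $\deg q_n=1$. Then $q_n\in B$ and $r(q_n)=r(c)-\deg s<r(c)$, a contradiction.

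Now let $q\ne1$ be a composition of members of $B$. The first of these is $\le_Lq$, so $c\le_Lq$. Thus either $q=c$, or $q$ is built by $\cdot$ and $\circ$ from $c$ and its $c$-components. These components are again compositions of members of $B$. Induction along the well-founded relation of Theorem \ref{thm:division} gives $q\in\Mcal_c$. Taking $q$ of degree one, we obtain $B\subseteq\Acal_c$.

For finite $F$, the set $B$ is computably enumerable uniformly in $F$. Search for $c\in B$ and terms expressing the members of $F$ in $c$. The search ends, and any $c$ it finds generates the least subalgebra.
\end{proof}

\begin{definition}
The subalgebra in Theorem \ref{thm:hull} is the \emph{hull} of $F$, and $\bigwedge F$ is its generator. We write $a\wedge b$ for $\bigwedge\{a,b\}$.
\end{definition}

Clearly $\bigwedge\{a_1,\dots,a_n\}=a_1\wedge\cdots\wedge a_n$, with any bracketing.

\begin{theorem}\label{thm:dcl}
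The relation $b\in\Acal_h$ and the operation $\wedge$ are definable in $\Ccal_1$ without parameters. For nonempty finite $F$ and $h=\bigwedge F$,
\[
\Acal_h=\dcl F=\acl F=\bigcap\{\rng z: z\in\Ccal_1,\ F\subseteq\rng z\}.
\]
\end{theorem}

\begin{proof}
We claim that
\begin{equation}\label{eq:member}
b\in\Acal_h\iff\forall z\,(z\mid h\rightarrow z\mid b).
\end{equation}
The forward direction holds because $\rng z$ is a subalgebra. For the converse we may assume $h=e_0$, by Proposition \ref{prop:homog}(b). If $b\notin\Acal_{e_0}$, take the largest $n<0$ with $b\in\Acal_{e_n}$. By Lemma \ref{lem:closed}(a), $\rng e_n\cap\Acal_{e_n}=\Acal_{e_{n+1}}$. So $e_n$ divides $e_0$ but not $b$.

This proves both definability statements, and so $\Acal_h\subseteq\dcl F\subseteq\acl F$ for $h=\bigwedge F$. Each $\rng z$ is an elementary substructure, so it contains $\acl F$ if it contains $F$. Every divisor of $h$ divides all members of $F$, so by \eqref{eq:member} the intersection is contained in $\Acal_h$.
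\end{proof}

We can now give the exact form of homogeneity.

\begin{theorem}\label{thm:types}
\begin{enumerate}[(a)]
\item The structure $(\Ccal_1,\cdot,\wedge)$ is the Fra\"iss\'e limit of the single structure $(\Acal,\cdot,\wedge)$. In particular, it is ultrahomogeneous and embeds every countable structure that embeds locally into it.
\item Every nonempty finite tuple from $\Ccal_1$ is conjugate to exactly one reduced tuple, which can be computed from it. Two tuples have the same type if and only if they have the same reduced tuple.
\end{enumerate}
\end{theorem}

\begin{proof}
The nonempty finitely generated substructures of $(\Ccal_1,\cdot,\wedge)$ are the algebras $\Acal_h$. An isomorphism $\Acal_h\to\Acal_g$ sends $h$ to $g$. It extends to an automorphism by Proposition \ref{prop:homog}(b), and automorphisms preserve the definable operation $\wedge$. This proves ultrahomogeneity and shows that all these substructures are isomorphic. Every countable ultrahomogeneous structure has the stated embedding property \cite[Section 7.1]{Hodges}.

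For (b), let $\bar a$ be a tuple from $\Acal$, and write $\bigwedge\bar a=pe_0$ with $p\in\Mcal_{e_0}$. The entries of $\bar a$ lie in $\Acal_{pe_0}=p\Acal$, so if $\bar a$ is reduced then $p=1$. Conversely, a common left divisor $z\in\Acal$ places the entries in the proper subalgebra $\Acal_{ze_0}$. Thus $\bar a$ is reduced exactly when $\bigwedge\bar a=e_0$.

Given any tuple $\bar b$, compute $h=\bigwedge\bar b$ and terms $\bar t$ with $\bar b=\bar t(h)$. An automorphism sending $h$ to $e_0$ takes $\bar b$ to the reduced tuple $\bar t(e_0)$. An automorphism taking one reduced tuple to another fixes $e_0$, and hence all of $\Acal$. This proves uniqueness. Finally, the formula $\bar v=\bar t(\bigwedge\bar v)$ defines the orbit of $\bar b$, so types and orbits coincide.
\end{proof}

Application preserves types. So the reduced tuple of $\bar a\in\Acal^n$ is obtained by cancelling common left divisors until none is left, and the result does not depend on the choices made.

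\begin{corollary}
A nonempty subalgebra $D\subseteq\Ccal_1$ is elementary if and only if it is closed under $\wedge$ and each of its elements has a square root in $D$. All such subalgebras are isomorphic to $\Ccal_1$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{thm:dcl} and Corollary \ref{cor:roots}(c). Conversely, closure under $\wedge$ makes $D$ an increasing union of copies of $\Acal$. By Proposition \ref{prop:homog}, there is an isomorphism $\Ccal_1\to D$, and it is elementary as a map into $\Ccal_1$.
\end{proof}

\section{Definable Relations}\label{sec:definable}

In this section we code compositions of any length by pairs of elements. The coding is used both here and in Section \ref{sec:limits}.

\subsection{Least Common Multiples and Codes}

For $p,q\in\Mcal$, write $p\preceq q$ if $q=p\circ s$ for some $s\in\Mcal$. This is a partial order, and $p\preceq q$ with $\deg p=\deg q$ implies $p=q$.

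\begin{lemma}\label{lem:lcm}
Let $p,q,s\in\Mcal$.
\begin{enumerate}[(a)]
\item There is a least upper bound $p\vee q$ for $\preceq$. It lies in every $\Mcal_h$ containing $p$ and $q$, and $\rng(p\vee q)=\rng p\cap\rng q$.
\item $s(p\vee q)=sp\vee sq$ and $s\vee sp=s\circ p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p,q\in\Mcal_h$. The bijection of Lemma \ref{lem:moves} takes $p\circ\Mcal_h$ to $\Acal_{ph}=\rng p\cap\Acal_h$. In particular, $p\preceq q$ if and only if $\rng q\subseteq\rng p$.

The set $\Acal_{ph}\cap\Acal_{qh}$ is nonempty by Lemma \ref{lem:closed}(c). It contains its own hull, so it equals $\Acal_{u_hh}$ for some $u_h\in\Mcal_h$. That is,
\[
u_h\circ\Mcal_h=(p\circ\Mcal_h)\cap(q\circ\Mcal_h).
\]
Suppose $h\in\Acal_g$. Then $p,q\preceq u_g\preceq u_h$. By Lemma \ref{lem:closed}(b), all factors of $u_g$ lie in $\Acal_h$. Hence $u_g$ belongs to the displayed intersection, and $u_g=u_h$. So $u_h$ does not depend on $h$. Its range meets every sufficiently large $\Acal_h$ in $\rng p\cap\rng q\cap\Acal_h$, which proves (a).

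Application by $s$ is a monoid isomorphism $\Mcal_h\to\Mcal_{sh}$. This gives the first equation of (b). The second holds because $\rng s\cap\rng(sp)=\rng(s\circ p)$, by Corollary \ref{cor:roots}(a).
\end{proof}

\begin{definition}
For $b\in\Ccal_1$ and $p\in\Mcal$, put $[b,p]=(bp)b\in\Ccal_1$. We call the pair $(b,[b,p])$ a \emph{code} for $p$.
\end{definition}

\begin{lemma}\label{lem:code}
Let $a,b,c\in\Ccal_1$ and $p,q\in\Mcal$.
\begin{enumerate}[(a)]
\item The pair $(b,a)$ is a code if and only if $ba\mid bba$. If it codes $p$, then $b\vee a=b\circ p$. In particular, it codes only one element.
\item $b[c,q]$ divides $(bc)[b,p]$ if and only if $q\preceq p$.
\item $[b,p][b,p]=b(pb)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $ba\mid bba$, and write $b\vee a=b\circ p$. Both $bb$ and $ba$ divide $bba$, so $bb\vee ba=bb\circ bp$ does too. Cancelling $bb$, we get $a=(bp)a'$ for some $a'$. The elements
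\[
bp\circ a'=a\circ bp\qquad\text{and}\qquad bp\circ b=b\circ p
\]
are upper bounds of $a$ and $bp$ of degree $\deg p+1$. We cannot have $a\preceq bp$, since then $a\mid a$, contrary to Theorem \ref{thm:order}. So both elements equal $a\vee bp$. Hence $a'=b$ and $a=[b,p]$.

Conversely, let $a=[b,q]$. Put $d=bb$ and $s=d(bq)$. Then $ba=sd$ and $da=s(db)=(sd)(sb)$, so $ba\mid bba$. By the previous paragraph, $a=[b,p]$, where $b\vee a=b\circ p$. Since $a\circ bq=bq\circ b=b\circ q$, we have $p\preceq q$. Both have degree $r(a)-r(b)$, so $p=q$.

(b) By (a), $bc\vee b[c,q]=bc\circ bq$. Since $bc$ divides $(bc)[b,p]$, the divisibility in (b) is equivalent to $bq\mid(bp)b$. Write $p\vee q=p\circ s$, so that $bp\vee bq=bp\circ bs$. The same reasoning shows that $bq\mid(bp)b$ is equivalent to $bs\mid b$. This holds if $s=1$. If $s$ has a first factor $u$, it would give $b=buv$ for some $v$, contrary to Theorem \ref{thm:order}.

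(c) The square of $(bp)b$ is $(bp)(bb)=b(pb)$.
\end{proof}

\subsection{Arithmetic in the Canonical Extension}

\begin{lemma}\label{lem:sequence}
Let $s_i\preceq\sigma$ in $\Mcal$ for $i<\omega$, with $s_i=1$ for all large $i$. Put $Q=\bigvee_i\sigma^is_i$. For every $c\preceq\sigma$ and every $i$,
\[
\sigma^ic\preceq Q\iff c\preceq s_i .
\]
\end{lemma}

\begin{proof}
Write $\sigma=s_0\circ s'$ and $Q'=\bigvee_i\sigma^is_{i+1}$. By Lemma \ref{lem:lcm}(b),
\[
Q=s_0\vee\sigma Q'=s_0\vee s_0(s'Q')=s_0\circ s'Q'.
\]
By induction, $\deg Q=\sum_i\deg s_i$. Replacing $s_i$ by $s_i\vee c\preceq\sigma$ replaces $Q$ by $Q\vee\sigma^ic$. By the degree formula, $Q$ is unchanged exactly when $s_i$ is unchanged.
\end{proof}

\begin{theorem}\label{thm:definable}
A relation $R\subseteq\Ccal_1^n$ is definable without parameters if and only if it is arithmetical and invariant under $\Aut(\Ccal_1)$.
\end{theorem}

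\begin{proof}
The forward direction holds in every computable structure. For the converse, we interpret first $\Mcal$, then arithmetic, and then finite sequences.

By Lemma \ref{lem:code}(a) and (b), the set of codes is definable, as are $\preceq$ and equality between the coded elements. By part (c), $pc=d$ if and only if some code $(c,a)$ for $p$ has $aa=cd$. So $\Mcal$ is interpreted in $\Ccal_1$ together with its action. Composition and the inclusion $\Ccal_1\subseteq\Mcal$ are definable from the action.

Fix the parameter $h=e_0$. Since $h\vee[h,p]=h\circ p$, Lemmas \ref{lem:lcm}(a) and \ref{lem:closed}(b) show that $p\in\Mcal_h$ if and only if $[h,p]\in\Acal_h$. Thus $\Mcal_h$ is definable from $h$. If $p\in\Mcal_h$ has degree $d$ and commutes with $h$ under $\circ$, then $h^m\circ p=p\circ h^m=h^{m+d}$ for large $m$, so $p=h^d$. Hence $\{h^m:m<\omega\}$ is definable. With composition, it is a copy of $(\omega,+)$.

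Apply Lemma \ref{lem:sequence} with $\sigma=h$ and $s_i\in\{1,h\}$. It shows that every finite subset of $\omega$ has the form $Z_Q=\{i:h^ih\preceq Q\}$. A positive integer $k$ divides $m$ if and only if some $Z_Q$ contains $m$ and contains $i-k$ whenever it contains $i\neq0$. So divisibility of integers is definable. The identity $k^2+k=\operatorname{lcm}(k,k+1)$ then defines squaring, and hence multiplication.

Let $c_0,\dots,c_m\in\Acal_h$. By Lemma \ref{lem:closed}(c), there is $k$ with $c_i\preceq h^k$ for all $i$. Put $Q=\bigvee_{i\le m}h^{ki}c_i$. By Lemma \ref{lem:sequence}, $c_i$ is the unique $c\in\Acal_h$ with $c\preceq h^k$ and $h^{ki}c\preceq Q$. We can therefore quantify over finite sequences from $\Acal_h$.

Fix a computable list $t_0,t_1,\dots$ of all terms, in which each term follows its proper subterms. The relation $a=t_m(h)$ is definable: it says that some sequence $c_0,\dots,c_m=a$ obeys the recursion for evaluating terms. It follows that every arithmetical relation on $\Acal$ is definable from $e_0$.

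Now let $R$ be arithmetical and invariant, and let $\varphi(\bar v,e_0)$ define $R\cap\Acal^n$. By Proposition \ref{prop:homog}(b), $\varphi(\bar v,g)$ defines $R\cap\Acal_g^n$ for every $g$. So $\exists g\,\varphi(\bar v,g)$ defines $R$.
\end{proof}

\begin{corollary}
The theory of $\Ccal_1$ is many-one equivalent to true arithmetic. There is no $n$ such that every formula is equivalent in $\Ccal_1$ to a $\Sigma_n$ formula.
\end{corollary}

\begin{proof}
The structure $\Ccal_1$ is computable and interprets arithmetic with an arbitrary element as parameter. For arithmetical $Z\subseteq\omega$, the relation $\{(a,a^{(m)}):a\in\Ccal_1,\ m\in Z\}$ is definable. A $\Sigma_n$ definition of it would make $Z$ a $\Sigma^0_n$ set.
\end{proof}

\section{The Limits of Homogeneity and Universality}\label{sec:limits}

By Lemma \ref{lem:code}, the elements $b$ and $[b,z]$ determine $z$. In this section we show that the algebra they generate need not detect which $z$ was used. Both parts of Theorem (B) follow from this.

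\subsection{A Representation by Free Groups}

The construction below is a version of the action of braids on a free group. The injectivity proof adapts Larue's argument for irreflexivity \cite{Larue}.

For a group $G$, let $L(G)$ be the set of pairs $a=(J_a,\gamma_a)$, with $J_a$ an injective endomorphism of $G$ and $\gamma_a$ an element of infinite order, such that $G=J_aG*\langle\gamma_a\rangle$. Here $*$ is the free product, and juxtaposition of endomorphisms of $G$ is composition. Define $ab$ by
\begin{equation}\label{eq:LG}
\gamma_{ab}=J_a\gamma_b,\qquad J_{ab}J_a=J_aJ_b,\qquad J_{ab}\gamma_a=\gamma_{ab}\gamma_a\gamma_{ab}^{-1}.
\end{equation}
Since $G=J_aJ_bG*\langle J_a\gamma_b\rangle*\langle\gamma_a\rangle$, we have $ab\in L(G)$.

This operation is left distributive. Indeed, $\gamma_{a(bc)}=J_aJ_b\gamma_c$. The map $J_{a(bc)}$ sends $J_aJ_bg$ to $J_aJ_bJ_cg$, and it acts on $\langle\gamma_a,J_a\gamma_b\rangle$ as conjugation by $\gamma_{a(bc)}$. Replacing $(a,b)$ by $(ab,a)$ changes neither $J_aJ_b$ nor this subgroup.

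\begin{lemma}\label{lem:rep}
There are a group $G$ and a homomorphism $a\mapsto(J_a,\gamma_a)$ from $\Ccal_1$ to $L(G)$ such that $a\mapsto\gamma_a$ is injective.
\end{lemma}

\begin{proof}
Let $G$ be free on $\{f_i:i\in\mathbb Z\}$. Put $J_nf_i=f_{i+1}$ for $i\ge n$ and $J_nf_i=f_nf_if_n^{-1}$ for $i<n$. Then $(J_n,f_n)\in L(G)$. A check on generators gives $J_{n+1}J_n=J_nJ_n$, so the square of $(J_n,f_n)$ is $(J_{n+1},f_{n+1})$. Hence $e_n\mapsto(J_n,f_n)$ defines a homomorphism.

Let $\tau$ be a new free generator. Let $\Theta_a:G*\langle\tau\rangle\to G$ be the isomorphism extending $J_a$ by $\tau\mapsto\gamma_a$. Let $W$ be the set of elements of $G*\langle\tau\rangle$ whose normal form begins with a nonzero power of $\tau$. We claim that $\theta=\Theta_{ac}^{-1}\Theta_a$ maps $W$ into $W\setminus\{\tau\}$, for all $a$ and $c$. By \eqref{eq:LG},
\[
\theta(J_cg)=J_ag,\qquad\theta(\gamma_c)=\tau,\qquad\theta(\tau)=\tau^{-1}\gamma_a\tau .
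\]
So the automorphism $v\mapsto\tau\theta(v)\tau^{-1}$ maps $\langle\tau\rangle$ onto $\langle\gamma_a\rangle$ and $G$ onto $J_aG*\langle\tau\rangle$. For $v\in W$, the normal form of $\tau\theta(v)\tau^{-1}$ in $\langle\gamma_a\rangle*J_aG*\langle\tau\rangle$ therefore begins with a nonzero power of $\gamma_a$. Thus $\theta(v)$ begins with $\tau^{-1}$ followed by a nontrivial element of $G$. This proves the claim.

If $a<_Lb$, write $b=ac_1\cdots c_n$ with $n\ge1$ and $c_i\in\Ccal_1$. Using the claim $n$ times gives $\Theta_b^{-1}\Theta_a(\tau)\ne\tau$, that is, $\gamma_a\ne\gamma_b$.
\end{proof}

Fix this representation. Say that $a$ is \emph{adapted} to a subgroup $H\le G$ if $H=\langle J_aH,\gamma_a\rangle$. If $a$ and $b$ are adapted to $H$, then
\[
\langle J_{ab}H,\gamma_{ab}\rangle=\langle J_aJ_bH,J_a\gamma_b,\gamma_a\rangle=H .
\]
So the elements adapted to $H$ form a subalgebra of $\Ccal_1$. By \eqref{eq:LG} and Lemma \ref{lem:rep}, restriction to $H$ embeds this subalgebra into $L(H)$. We also note that
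\begin{equation}\label{eq:divisor}
z\mid a\quad\text{implies}\quad\gamma_a\in J_zG\ \text{ and }\ J_a\gamma_z=\gamma_a\gamma_z\gamma_a^{-1}.
\end{equation}
In particular, if $a$ is adapted to $H$ and $z\mid a$, then $a$ is adapted to $\langle H,\gamma_z\rangle$.

\begin{lemma}\label{lem:hidden}
Let $w\in\Ccal_1$ and $Y_1,Y_2\subseteq\Acal_w$. Call $(z_1,z_2)\in\Ccal_1^2$ \emph{admissible} if
\[
z_1\mid w,\qquad z_2\mid w,\qquad z_2\mid z_1,\qquad z_ib=bb\ \text{ for } i=1,2\text{ and }b\in Y_i .
\]
The algebra generated by $w$ and the elements $[b,z_i]$ with $b\in Y_i$ is the same for all admissible pairs, up to an isomorphism matching these generators.
\end{lemma}

\begin{proof}
Put $H_0=\langle\gamma_{w^{(n)}}:n<\omega\rangle$ and $H_i=\langle H_{i-1},\gamma_{z_i}\rangle$ for $i=1,2$. By \eqref{eq:divisor}, $H_{i-1}\subseteq J_{z_i}G$. Hence
\[
H_2=H_0*\langle\gamma_{z_1}\rangle*\langle\gamma_{z_2}\rangle\cong H_0*\mathbb Z*\mathbb Z .
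\]
It suffices to show that each generator is adapted to $H_2$ and that its image in $L(H_0*\mathbb Z*\mathbb Z)$ does not depend on $(z_1,z_2)$. The element $w$ is adapted to $H_0$, and hence so is every member of $\Acal_w$. By \eqref{eq:divisor}, these elements are adapted to $H_1$ and $H_2$, and their images do not depend on the pair.

Let $b\in Y_i$, and put $z=z_i$, $u=bz$, and $a=[b,z]=ub$. By \eqref{eq:LG} and \eqref{eq:divisor},
\[
\gamma_u=\gamma_b\gamma_z\gamma_b^{-1},\qquad\gamma_a=\gamma_u\gamma_b\gamma_u^{-1}.
\]
So $H_i$ is generated by $J_bH_{i-1}$, $\gamma_u$, and $\gamma_a$. We compute $J_a$ on these generators. Lemma \ref{lem:code}(c) gives $aa=b(bb)$. Since $a\circ u=u\circ b=b\circ z$ and $z\circ b=bb\circ z$, we also have
\[
a\circ b\circ z=a\circ u\circ b=b\circ z\circ b=b\circ bb\circ z .
\]
Moves preserve compositions of the maps $J$, so $J_aJ_b$ and $J_bJ_{bb}$ agree on $J_zG\supseteq H_{i-1}$. Altogether,
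\[
J_aJ_bg=J_bJ_{bb}g\ \ (g\in H_{i-1}),\qquad J_a\gamma_a=J_b\gamma_{bb},\qquad J_a\gamma_u=\gamma_a\gamma_u\gamma_a^{-1}.
\]
As $bb$ is adapted to $H_{i-1}$, these values generate $\langle J_bH_{i-1},\gamma_a\gamma_u\gamma_a^{-1}\rangle$. So $a$ is adapted to $H_i$, and the formulas for its restriction are the same for all admissible pairs. If $i=1$, then $z_2\mid a$, and \eqref{eq:divisor} extends both conclusions to $H_2$.
\end{proof}

\subsection{Failure of the Fra\"iss\'e Properties}

\begin{theorem}\label{thm:limits}
Let $U$ be a nonempty LDA that embeds locally into $\Acal$.
\begin{enumerate}[(a)]
\item $U$ is not ultrahomogeneous.
\item If $U$ is countable, then some countable LDA embeds locally into $\Acal$ but does not embed into $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $w=e_0$, $Y_1=\{e_0\}$, and $Y_2=\emptyset$. For each $n\ge1$ the pair $(e_{-n},e_{-n-1})$ is admissible. So Lemma \ref{lem:hidden} gives an isomorphism between two-generated subalgebras of $\Acal_{e_{-2}}$ that fixes $e_0$ and sends $[e_0,e_{-1}]$ to $[e_0,e_{-2}]$.

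Every element of $U$ generates a copy of $\Acal$, so we may assume $\Acal_{e_{-2}}\subseteq U$. Suppose the isomorphism extends to an automorphism of $U$, and let $z$ be the image of $e_{-1}$. Then $zz=e_0$ and $e_0ze_0=e_0e_{-2}e_0$. Embedding $\langle z,e_{-2}\rangle$ into $\Acal$ and using Lemma \ref{lem:code}(a), we get $z=e_{-2}$. But the square of $e_{-2}$ is not $e_0$.

(b) We build an algebra $B^X$ for each set $X$ of positive integers. In $\Ccal_1$, put $c_0=d_0=e_0$, and choose square roots $c_m$ of $c_{m-1}$ and $d_m$ of $d_{m-1}$ as follows. If $m\in X$, choose $d_m$ first and then choose $c_m\mid d_m$ by Corollary \ref{cor:roots}(c). If $m\notin X$, choose $c_m$ first and then $d_m\mid c_m$. Two elements cannot divide each other, so Corollary \ref{cor:roots}(b) gives
\begin{equation}\label{eq:X}
X=\{m\ge1:c_md_m=c_mc_md_m\}.
\end{equation}

Choose an increasing sequence of algebras $\Acal_{w_n}$ with $c_n,d_n\in\Acal_{w_n}$. At stage $n$, take $w=w_n$, $Y_1=\{c_0,\dots,c_n\}$, and $Y_2=\{d_0,\dots,d_n\}$. Let $z_1$ be a square root of $c_n$ dividing $w_n$, and let $z_2$ be a square root of $d_n$ dividing $w_n$ and $z_1$. This pair is admissible: for $m\le n$ we have $z_1c_m=z_1z_1c_m=c_nc_m=c_mc_m$, and likewise for $z_2$. Let $B_n$ be generated by $w_n$ and the elements $a_m=[c_m,z_1]$ and $b_m=[d_m,z_2]$ for $m\le n$.

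A pair admissible at stage $n+1$ is admissible at stage $n$. By Lemma \ref{lem:hidden}, there is an embedding $B_n\to B_{n+1}$ that fixes $w_n$ and matches the elements named $a_m$ and $b_m$. Let $B^X$ be the direct limit. It is countable and embeds locally into $\Acal$.

By Lemma \ref{lem:code}, the following relations hold in $B^X$ for all $l$ and $m$, when divisibility is written as the equation of Corollary \ref{cor:roots}(b):
\begin{equation}\label{eq:system}
c_la_m\mid(c_lc_m)a_l,\qquad a_{m+1}a_{m+1}=c_{m+1}c_m .
\end{equation}
Consider any solution in $\Acal$ of those equations in \eqref{eq:system} whose indices are at most $n$. By Lemma \ref{lem:code}, all pairs $(c_m,a_m)$ code the same $p\in\Mcal$, and $pc_{m+1}=c_m$. Since $p$ is injective, two solutions with the same $(c_0,a_0)$ have the same $c_n$. This statement involves only finitely many elements, so it also holds in $U$. The same reasoning applies to the pairs $(d_m,b_m)$.

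For an embedding $B^X\to U$, the images of $c_0$, $a_0$, and $b_0$ thus determine the images of all $c_m$ and $d_m$, by a rule independent of $X$. By \eqref{eq:X}, they determine $X$. Since $U^3$ is countable, only countably many of the algebras $B^X$ embed into $U$.
\end{proof}

\section{Algebras of Elementary Embeddings}\label{sec:embeddings}

Throughout this section, fix $j\in\Ecal_\lambda$, and write $j_n=j^{(n)}$ and $\kappa_n=\crit j_n$. We first observe that the embedding theorem of \cite{CHMT} needs no further hypothesis on $\lambda$.

\begin{prop}\label{prop:positive}
If $S\subseteq\Ecal_\lambda$ is countable, rigid, square-confluent, and square-full, then $\langle S\rangle$ embeds into $\Ccal_1$.
\end{prop}

\begin{proof}
A finite subset of $S$ becomes square-full when we add the right powers of its members up to a common one in $S$. These powers lie in $S$. So $S$ is an increasing union of finite, rigid, square-full sets $S_n$.

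By the natural pullback lemma of \cite[Section 5.1]{CHMT}, which does not use I1, each $S_n$ lies in an algebra $\Acal_{\ell_n}$, where $\ell_n\in\Ecal_\lambda$ is obtained from a member of $S_n$ by successive pullbacks $k\ell\mapsto\ell$ with $k\in S_n$. If $k$ and $k\ell$ lie in the free algebra $\Acal_{\ell_{n+1}}$, then so does $\ell$: the equation $k(k\ell)=kk(k\ell)$ yields a quotient there, by Corollary \ref{cor:roots}(b) and Lemma \ref{lem:closed}(a), and $\Ecal_\lambda$ is left cancellative. Hence $\Acal_{\ell_n}\subseteq\Acal_{\ell_{n+1}}$. Apply Proposition \ref{prop:homog}(a) to the union.
\end{proof}

Any two elements of $\Ccal_1$ have a common right power, by Lemma \ref{lem:closed}(c). One might hope that this is the only obstruction to embedding. Hulls show that it is not.

\begin{theorem}\label{thm:confluent}
There are finite square-confluent sets $S,T\subseteq\Ecal_\lambda$, with $S$ square-full and $T$ rigid, such that neither $\langle S\rangle$ nor $\langle T\rangle$ embeds into $\Ccal_1$.
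\end{theorem}

\begin{proof}
Put $a=j\circ j$, $u=j_2j_1$, and $c=u\circ u$. Then $uu=j_3$, so
\[
cc=u^{(2)}\circ u^{(2)}=j_4\circ j_4=a^{(2)}.
\]
Thus $S=\{c,a,a^{(1)},a^{(2)}\}$ is square-full and square-confluent. Since $(ac)(ac)=a^{(3)}$, the set $T=\{a,ac,a^{(3)}\}$ is rigid and square-confluent. The algebra $\langle T\rangle$ contains $\langle aa,ac\rangle\cong\langle a,c\rangle=\langle S\rangle$. So it suffices to rule out an embedding $f:\langle a,c\rangle\to\Ccal_1$.

Lemma \ref{lem:closed}(c), read as an identity of $\Pcal$, gives $c\circ a^n=a^{n+1}$ for some $n$. Therefore $p=f(c)\circ f(a)^n$ and $q=f(a)^{n+1}$ agree at $f(a)$ and $f(c)$. They are elementary, so they agree at $h=f(a)\wedge f(c)$. Both lie in $\Mcal_h$, so $p=q$ by Lemma \ref{lem:moves}. Thus $f(c)$ is a factor of a member of $\Mcal_{f(a)}$. Lemma \ref{lem:closed}(b) gives $f(c)\in\Acal_{f(a)}$, and hence $c\in\Acal_a$.

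However, $\crit c=j_2(\kappa_1)=\kappa_1$. We claim that each $v\in\Acal_a$ has either $\crit v\ge\kappa_2$, or else $\crit v=\kappa_0$ and $v(\kappa_0)\ge\kappa_2$. This holds for $a$. Suppose it holds for $v$ and $w$. Then $\crit vw=v(\crit w)\ge\kappa_2$, unless $\crit w=\kappa_0$ and $\crit v\ge\kappa_2$. In that case $\crit vw=\kappa_0$ and $(vw)(\kappa_0)=v(w(\kappa_0))\ge\kappa_2$. This proves the claim, so $c\notin\Acal_a$, a contradiction.
\end{proof}

Our last theorem uses infinite compositions of right powers. Similar compositions are used in \cite{BCM} to construct free algebras of embeddings.

\begin{theorem}\label{thm:continuum}
For each infinite, coinfinite $X\subseteq\omega$ with $0\in X$, there is $k_X\in\Ecal_\lambda$ such that $\{j,k_X\}$ is rigid and
\[
X=\{n:j_nk_X=j_{n+1}k_X\}.
\]
Consequently, the algebras $\langle j,k_X\rangle$ have continuum many isomorphism types, and no countable algebra embeds all of them.
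\end{theorem}

\begin{proof}
Let $n_0<n_1<\cdots$ enumerate $X$, and let $m_0<m_1<\cdots$ enumerate its complement. Put $K_i=j_{n_i}\circ\cdots\circ j_{n_0}$. By induction, $K_i$ maps the critical sequence of $j$ increasingly onto $\{\kappa_n:n\notin\{n_0,\dots,n_i\}\}$. In particular $K_i(\kappa_t)\le\kappa_{m_t}$, with equality for large $i$.

If $v\in V_{\kappa_t}$, then $K_i(v)\in V_{\kappa_{m_t}}$ for all $i$. This set is fixed pointwise by $j_n$ for $n\ge m_t$, so the sequence $K_i(v)$ is eventually constant. The pointwise limit $K:V_\lambda\to V_\lambda$ agrees with some $K_i$ on each finite set and is therefore elementary. Put $k_X=Kj$. Its critical sequence is $\langle\kappa_{m_t}:t<\omega\rangle$.

Let $n\in X$. For $m>n$ we have $j_m\circ j_n=j_n\circ j_{m-1}$. So the image of $V_\lambda$ under $K_i$ is contained in its image under $j_n$ for all large $i$, and the same holds for $K$. Thus $K=j_n\circ K'$ for an elementary $K'$, and $k_X=j_n(K'j)$. Left distributivity gives $j_nk_X=j_{n+1}k_X$. The case $n=0$ also shows that $\{j,k_X\}$ is rigid.

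If $n\notin X$, then $\kappa_n$ occurs in the critical sequence of $k_X$. It therefore occurs in that of $j_{n+1}k_X$. It does not occur in that of $j_nk_X$, since it is not a value of $j_n$. So $j_nk_X\neq j_{n+1}k_X$.

The equations satisfied by the pair $(j,k_X)$ thus determine $X$. A countable algebra has only countably many pairs, so it embeds $\langle j,k_X\rangle$ for only countably many $X$. Both consequences follow.
\end{proof}

\begin{remark}
Some restriction such as countability is needed. A disjoint union of LDAs becomes an LDA if we put $ab=b$ whenever $a$ and $b$ lie in different summands. The disjoint union of all LDAs on subsets of $\omega$ embeds every countable LDA.
\end{remark}

\section{Open Questions and Possible Extensions}\label{sec:questions}

Theorem \ref{thm:confluent} rules out the most natural criterion for a set of embeddings to generate a subalgebra of $\Ccal_1$. We do not have an exact criterion. The following is a first case.

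\begin{question}
Suppose $E\subseteq\Ecal_\lambda$ is countable and each finite subset of $E$ lies in $\Acal_k$ for some $k\in\Ecal_\lambda$. Does $\langle E\rangle$ embed into $\Ccal_1$?
\end{question}

Theorem \ref{thm:types} decides when two tuples have the same type. By Theorem \ref{thm:limits}, having the same quantifier-free type is strictly weaker.

\begin{question}
Is it decidable whether two finite tuples from $\Acal$ satisfy the same equations?
\end{question}

\begin{thebibliography}{99}

\bibitem{BCM} A.~D. Brooke-Taylor, S.~Cramer, and S.~K. Miller Edwards, \emph{A free two-generated left distributive algebra of elementary embeddings}, arXiv:2508.02244.

\bibitem{CHMT} S.~Cramer, M.-C. Ho, S.~K. Miller Edwards, and N.~Trang, \emph{Free left distributive algebras and a canonical extension}, arXiv:2604.08768.

\bibitem{Deh94} P.~Dehornoy, \emph{Braid groups and left distributive operations}, Trans. Amer. Math. Soc. 345 (1994), 115--150.

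\bibitem{Deh00} P.~Dehornoy, \emph{Braids and Self-Distributivity}, Progress in Mathematics 192, Birkh\"auser, 2000.

\bibitem{DehShelf} P.~Dehornoy, \emph{The braid shelf}, arXiv:1711.09794.

\bibitem{Hodges} W.~Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem{Larue} D.~M. Larue, \emph{On braid words and irreflexivity}, Algebra Universalis 31 (1994), 104--112.

\bibitem{Laver92} R.~Laver, \emph{The left distributive law and the freeness of an algebra of elementary embeddings}, Adv. Math. 91 (1992), 209--231.

\bibitem{Laver93} R.~Laver, \emph{A division algorithm for the free left distributive algebra}, in Logic Colloquium '90, Lecture Notes in Logic 2, Springer, 1993, 155--162; arXiv:math/9204203.

\bibitem{LM11} R.~Laver and S.~K. Miller, \emph{Left division in the free left distributive algebra on one generator}, J. Pure Appl. Algebra 215 (2011), 276--282.

\bibitem{LM13} R.~Laver and S.~K. Miller, \emph{The free one-generated left distributive algebra: basics and a simplified proof of the division algorithm}, Cent. Eur. J. Math. 11 (2013), 2150--2175.

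\end{thebibliography}

\end{document}
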